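\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Galois orbits of points of small rank on curves\\ in powers of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ci$ be a transverse curve in a power of an elliptic curve $E$ over a number field. Suppose that $j(E)$ has poles above two distinct primes. We prove that, apart from finitely many exceptions and an obstruction coming from isogenies, $\Ci$ meets each torsion coset of codimension one in a single Galois orbit. This is an elliptic analogue of Schinzel's conjecture on lacunary polynomials. If $j(E)$ is merely non-integral, we determine the degrees of the intersection points up to a constant factor. The proof combines the arithmetic Hodge index theorem on \'etale covers of $\Ci$ with Roth's method for irregularities of distribution in arithmetic progressions.
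\end{abstract}

\maketitle

\section{Introduction}

An algebraic point has two basic invariants, its height and its degree. For the points where a curve meets the algebraic subgroups of an abelian variety, the first is well understood and the second is not.

Let $E$ be an elliptic curve without complex multiplication over a number field $k$. Let $\Ci\subseteq E^N$, with $N\ge2$, be a curve over $k$ which is \emph{transverse}: it is geometrically irreducible and lies in no translate of a proper algebraic subgroup. The \emph{rank} of a point of $E^N$ is the rank of the group generated by its coordinates. The method of Demjanenko and Manin rests on the fact that the points of rank less than $N$ on $\Ci$ have bounded height, whatever their field of definition; see Viada \cite{Vi}. For points of rank one, Checcoli, Veneziano and Viada \cite{CVV} gave an explicit bound, and used it to find the rational points on many curves.

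Their proof bounds the sum of the heights of all the points in the intersection of $\Ci$ with a coset. In his appendix to \cite{CVV}, Stoll observes that much may be lost when this sum is used to bound one of its terms. Nothing need be lost if the points are all conjugate. So one is led to ask how the intersection splits into Galois orbits. An answer describes the points of small rank over all number fields at once. Effective forms of Vojta's inequality, and hence of the Mordell conjecture, have recently been claimed by OpenAI and announced by Alp\"oge; see the introduction of \cite{Me2}. These concern points of bounded degree, whereas here the degree tends to infinity. We do not use them.

For tori the question is classical. Schinzel \cite{Sc1} conjectured that the factorisation over $\Q$ of $F(t^{a_1},\dots,t^{a_n})$, for a fixed polynomial $F$, is explained by isogenies, cyclotomic factors and finitely many linear relations among the exponents. He proved this when $F$ is not self-inversive \cite{Sc2}, by an argument on the coefficients which has no evident elliptic counterpart. Amoroso and Sombra \cite{AS} proved an analogue over function fields, building on the toric Bertini theorems of Zannier \cite{Za} and of Fuchs, Mantova and Zannier \cite{FMZ}.

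In $E^N$ we know of no such irreducibility theorem. Lower bounds for the degree have come from work on Lehmer's problem. For a non-torsion point of $\Ci\subseteq E^2$ on an elliptic subgroup $H$, David's theorem \cite{Da} gives degree $\gg(\deg H)^{8/15-\varepsilon}$ when $j(E)$ is not integral. Mello's recent bound \cite{Me1} gives $(\deg H)^{1-\varepsilon}$ when $E$ has a supersingular prime. Lehmer's conjecture itself would bound the number of orbits, but would not show that there is only one.

\medskip

To state our results, let $X$ be the normalisation of $\Ci$, with coordinate maps $f_1,\dots,f_N\colon X\to E$. For $a\in\Z^N$ put
\[
f_a=a_1f_1+\dots+a_Nf_N,\qquad Q(a)=\deg f_a .
\]
By transversality $Q$ is a positive definite quadratic form. The torsion cosets of codimension one are the varieties
\[
H_{a,\tau}=\{a_1x_1+\dots+a_Nx_N=\tau\},\qquad a\in\Z^N\text{ primitive},\quad \tau\in E_{\rm tors}.
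\]

\begin{defi}
A prime $p$ is a \emph{polar prime} of $E$ if $|j(E)|_w>1$ for some place $w$ of $k$ above $p$. A morphism $X\to E$ is \emph{optimal} if it is surjective on integral homology, that is, if it factors through no isogeny of degree greater than one.
\end{defi}

\begin{thm}\label{irred}
Suppose that $E$ has two distinct polar primes. For all but finitely many pairs $(a,\tau)$ with $f_a$ optimal, the points of rank $N-1$ in $\Ci\cap H_{a,\tau}$ form a single orbit under $\Gal(\kbar/k(\tau))$. Their number is $Q(a)-O(1)$.
\end{thm}

Over $\Q$ the hypothesis says that the denominator of $j(E)$ is neither $1$ nor a prime power. If $H_1(X,\Z)\to H_1(E^N,\Z)$ is onto, as it is for every smooth transverse curve in $E^2$ by the Lefschetz theorem, then $f_a$ is optimal for all primitive $a$. Some condition of this kind is needed, since an isogeny through which $f_a$ factors divides the fibres into parts. Points of rank at most $N-2$ must also be left out, since each of them lies on infinitely many cosets.

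With only one polar prime, and no assumption of optimality, we still obtain the exact order of magnitude of the degree.

\begin{thm}\label{degree}
Suppose that $j(E)$ is not an algebraic integer. There is $c=c(\Ci,E,k)>0$ such that every $P\in\Ci\cap H_{a,\tau}$ of rank $N-1$, with $\tau$ of order $m$, satisfies
\[
c\,m^2Q(a)\le[k(P):k]\le m^2Q(a).
\]
Moreover $\Ci$ has only finitely many points of rank at most $N-2$. In particular the number of orbits of $\Gal(\kbar/k(\tau))$ in $\Ci\cap H_{a,\tau}$ is bounded independently of $a$ and $\tau$.
\end{thm}

The finiteness assertion is a known case of the Zilber--Pink conjecture; see \cite{HP}. Here it comes out of the same argument as the degree bound. We give two consequences. The first counts the points to which the method of Demjanenko and Manin applies.

\begin{cor}\label{count}
Suppose that $j(E)$ is not an algebraic integer. For large $d$, the number of points of $\Ci$ of rank less than $N$ and degree at most $d$ over $k$ lies between two positive constant multiples of $d^{1+N/2}$. In particular the union of the sets $\Ci(K)$, over all $K$ with $[K:k]\le d$ and $\operatorname{rank}E(K)<N$, has $O(d^{1+N/2})$ elements.
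\end{cor}

The second recovers the loss noted by Stoll, outside a finite set. We use the heights $\hat h,h_2$ and the constants $c_1(E),c_2(E)$ for algebraic points from \cite{CVV}.

\begin{cor}\label{height}
Let $N=2$, suppose that $E$ has two distinct polar primes, and suppose that $f_a$ is optimal for all primitive $a$. Let $q_0$ be the smaller eigenvalue of $Q$, and let $\varepsilon>0$. All but finitely many points $P\in\Ci$ of rank one satisfy
\[
\hat h(P)\le\frac{3+\varepsilon}{q_0}\Bigl(h_2(\Ci)+\bigl(6.019+4c_1(E)\bigr)\deg\Ci\Bigr)+2c_2(E).
\]
\end{cor}

In \cite[Theorem 1.2]{CVV}, which has no exceptions, the factor in front of the bracket is $72.251\deg\Ci$. The curves $\Ci_n\colon x_1^n=y_2$ of that paper give a concrete instance of Theorem \ref{irred}.

\begin{thm}\label{example}
Let $E\colon y^2=x^3+Ax+B$ over $k$ have two distinct polar primes, and let $n\ge1$. For all but finitely many pairs $(r,s)$ of coprime integers, the non-torsion solutions $R\in E(\kbar)$ of
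\[
x([r]R)^n=y([s]R)
\]
are all conjugate over $k$. Their number is $2nr^2+3s^2-O(1)$.
\end{thm}

Our results have definite limits. They say nothing when $j(E)$ is integral, or about points of rank $N$. With a single polar prime we do not prove irreducibility. We have not made the constants explicit.

\medskip

Here is the idea of the proof, for $\tau=O$ and $n=Q(a)$. At a place $w\mid p$ where $E$ is a Tate curve, a positive proportion of $f_a^{-1}(O)$ lies on about $\sqrt n$ concentric circles, with about $\sqrt n$ points on each. Inertia is nearly transitive on a typical circle. So a Galois orbit essentially selects a subset of an interval of $\sqrt n$ integers. The Hodge index theorem forces this subset to be very evenly distributed. Such energy estimates are familiar from Hindry and Silverman \cite{HS}, Baker and Petsche \cite{BP}, and Favre and Rivera-Letelier \cite{FRL}.

The new point is that the fibre lifts, over $k$, to the pull-back of $[M]\colon E\to E$ for every $M$. On that cover the circles are sorted by their class modulo $M$. Hence the subset has only logarithmic discrepancy, in mean square, in \emph{all arithmetic progressions}. Roth \cite{Ro} showed that this is impossible for a set whose density stays away from $0$ and $1$, and we adapt his Fourier argument. Wild ramification leaves an ambiguity by a bounded power of $p$, which a second polar prime removes.

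Section \ref{prelim} recalls the results we use, and Section \ref{basic} proves the estimate on covers. In Section \ref{main} we state the central Theorem \ref{key} and deduce Theorems \ref{irred} and \ref{degree} and their corollaries. Theorem \ref{key} is proved in Section \ref{proof}, and Theorem \ref{example} in Section \ref{family}.

\section{Notation and preliminaries}\label{prelim}

We fix a Weil height $h\ge0$ on $X$ attached to an ample divisor, and write $g_X$ for the genus. Absolute values on a number field $K$ extend the usual ones on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. For a curve $Y$ we write $Y_v$ for the associated analytic space over $\C_v$, in the sense of Berkovich if $v$ is finite. From now on $j(E)$ is not integral.

\subsection{Points of small rank}
For $P\in X(\kbar)$ let $\Lambda_P=\{r\in\Z^N:f_r(P)=O\}$. If $P$ has rank $N-1$ and lies on $H_{a,\tau}$, with $\tau$ of order $m$, then $\Lambda_P=\Z ma$. We use three known results.

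\begin{thm}[Viada {\cite[Theorem 1]{Vi}}]\label{viada}
The height $h$ is bounded on the points with $\Lambda_P\ne0$.
\end{thm}

\begin{thm}[Masser]\label{masser}
There is $\kappa_0$ such that, for $P$ of degree $D$ over $k$, the lattice $\Lambda_P$ has a basis of vectors $r$ with $Q(r)\le(2D)^{\kappa_0}$.
\end{thm}

Indeed \cite{Ma1} bounds generators of $\Lambda_P$ polynomially in $h(P)$, in $\#E(k(P))_{\rm tors}$ and in the inverse of the least positive canonical height on $E(k(P))$. The first quantity is bounded by Theorem \ref{viada}, and the other two are polynomial in $D$ by \cite{Ma2}.

\begin{thm}[Serre \cite{Se}]\label{serre}
The image of $\Gal(\kbar/k)$ in $\operatorname{Aut}(E_{\rm tors})=\mathrm{GL}_2(\widehat\Z)$ is open. In particular $[k(\tau):k]\gg m^2$ for $\tau$ of order $m$.
\end{thm}

\subsection{Adelic divisors}
Let $Y$ be a smooth projective geometrically connected curve over a number field. We use integrable adelic divisors $\overline D=(D,(G_v))$ in the sense of Zhang \cite{Zh}, and their real linear combinations. Here $G_v$ is a Green function for $D$, with curvature measure $c_1(\overline D)_v=dd^cG_v+\delta_D$. Intersection numbers are normalised to be invariant under field extension. The pairing is symmetric, and by \cite{CT}
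\begin{equation}\label{pairing}
\overline D\cdot\overline D{}'=h_{\overline D}(D')+\sum_vn_v\int_{Y_v}G'_v\,c_1(\overline D)_v ,
\end{equation}
where $h_{\overline D}(D')$ is the sum of the heights of the geometric points of $D'$.

\begin{thm}[Hodge index theorem; Faltings, Hriljac, see \cite{YZ}]\label{hodge}
If $\deg D=0$, then $\overline D{}^2\le0$.
\end{thm}

Let $\overline O$ be the divisor $(O)$ on $E$ with a canonical metric. Then $\overline O{}^2=0$ and $h_{\overline O}(O)=0$. Its curvature $\omega_v$ satisfies $[M]^*\omega_v=M^2\omega_v$. For $v$ archimedean, $\omega_v$ is the Haar probability measure. For $v$ finite it is the uniform probability measure on the skeleton of $E_v$, which is a point or a circle.

\subsection{Discs and annuli}\label{annuli}
For the following facts see \cite[Chapter 4]{Be} and \cite{BL}. Suppose that $E$ is semistable and $v$ is finite. An analytic map from an open disc to $E_v$ which takes the value $O$ has its image in the formal group, an open unit disc disjoint from the skeleton.

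Let $w$ be a place such that $E=\Gm/q^{\Z}$ over $k_w$, and such that $X$ has a semistable model over the integers of $k_w$ with split nodes. Fix $\kbar\subset\C_w$, and normalise the valuation by $\val(k_w^*)=\Z$. We write $[U]$ for the image in $E$ of $U\in\Gm$, and regard the groups $\mu_n$ as subgroups of $E$.

The space $X_w$ is the disjoint union of a finite set, of open discs, and of finitely many annuli $\An=\{0<\val(z)<l\}$ defined over $k_w$. Put $s=\val(z)$. On $\An$, a $k$-morphism $\lambda\colon X\to E$ lifts to a unit
\[
u=c\,z^e\eta,\qquad c\in k_w^*,\quad e\in\Z,\quad|\eta-1|<1,
\]
defined over $k_w$. If $e\ne0$, then $u$ is finite of degree $|e|$ onto an annulus, and stretches the skeleton by the factor $|e|$. Hence $\lambda^*\omega_w$ is carried by the skeleta of the annuli, where it equals $e^2\,ds/\val(q)$. Taking total masses gives
\begin{equation}\label{mass}
\deg\lambda=\sum_{\An}e_{\An}^2\,l_{\An}/\val(q).
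\end{equation}

\section{A basic estimate on \'etale covers}\label{basic}

In this section $E$ is semistable and $w$ is as in Section \ref{annuli}. Choose a plane birational model $\Phi(x,y)=0$ of $X$ over $k$, with $x$ non-constant. Let $S\subset X(\kbar)$ be the finite Galois stable set where $x$ or $y$ has a pole or $\partial\Phi/\partial y$ vanishes.

\begin{lem}\label{discs}
Let $K/k$ be finite and $P\in X(K)\setminus S$. There are radii $r_v\le1$, almost all equal to $1$, such that $t=x-x(P)$ identifies a neighbourhood of $P$ in $X_v$ with the disc $|t|_v<r_v$, and
\[
\sum_vn_v\log(1/r_v)\ll h(P)+1 .
\]
The implied constant depends only on the model and on $h$.
\end{lem}

\begin{proof}
With $y'=y-y(P)$, the equation reads $y'=\sum c_{ij}t^iy'^j$, the sum being over $2i+j\ge2$. The $c_{ij}$ are the values at $P$ of finitely many fixed rational functions. Put $A_v=\max_{i,j}(1,|c_{ij}|_v)$. Then $\sum n_v\log A_v\ll h(P)+1$. Rescaling $t$ by $A_v^{-2}$ and $y'$ by $A_v^{-1}$ makes all coefficients at most $1$ in absolute value. So the power series solution $y'(t)$ converges for $|t|_v<A_v^{-2}$ if $v$ is finite, and for $|t|_v<c_0A_v^{-2}$, with a constant $0<c_0\le1$, if $v$ is archimedean.
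\end{proof}

Let $\lambda\colon X\to E$ be a non-constant $k$-morphism and $M\ge1$. Put
\[
Y^{(M)}=\{(P,R)\in X\times E:\lambda(P)=[M]R\}.
\]
The first projection $\pi$ is \'etale of degree $M^2$. Call the second projection $F$. Every $P\in\lambda^{-1}(O)$ has the lift $\widetilde P=(P,O)$, and this lifting commutes with the Galois action.

Let $Y_\xi$ run over the geometric components of $Y^{(M)}$. Let $\nu_{\xi,v}$ be the probability measure on $Y_{\xi,v}$ proportional to $F^*\omega_v$, or equivalently to $\pi^*\lambda^*\omega_v$. A \emph{test function} is a real linear combination $\psi$ of model functions on $Y^{(M)}_w$ such that $F$ maps the support of $dd^c\psi$ into the skeleton of $E_w$. Its energy is $\En(\psi)=-\int\psi\,dd^c\psi$.

\begin{propo}\label{energy}
Let $W\subseteq\lambda^{-1}(O)\setminus S$ be a non-empty Galois stable set of points of height at most $h_0$. Put $W_\xi=\{P\in W:\widetilde P\in Y_\xi\}$. For every test function $\psi$,
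\[
\Bigl|\sum_{P\in W}\psi(\widetilde P)-\sum_\xi\#W_\xi\int\psi\,d\nu_{\xi,w}\Bigr|^2\ll\#W\,\log(2M\#W)\,\En(\psi).
\]
The implied constant is independent of $\lambda$, $M$, $W$ and $\psi$.
\end{propo}

\begin{proof}
Let $K\subset\kbar$ be a finite Galois extension of $k$ over which the points of $W$ and the $Y_\xi$ are defined, and over whose completion in $\C_w$ the function $\psi$ is defined.

\smallskip
\emph{Lifting the discs.} For $P\in W$ take the radii $r_v$ of Lemma \ref{discs}, and put
\[
\rho_v=r_v|M|_v^2\quad(v\text{ finite}),\qquad\rho_v=r_v/(2\#W)\quad(v\text{ archimedean}).
\]
We claim that $\pi$ has an analytic section through $\widetilde P$ over $|t|_v<\rho_v$. If $v$ is archimedean, such a section exists over the whole disc $|t|_v<r_v$.

Let $v$ be finite. Then $\lambda$ maps the disc $|t|_v<r_v$ into the formal group, and by the Schwarz lemma the formal parameter of the image has absolute value at most $|t|_v/r_v$. If $v\nmid M$, then $[M]$ is invertible on the formal group. If $v\mid M$, then $\exp(M^{-1}\log(\cdot))$ inverts $[M]$ on the open ball of radius $|M|_v^2$. This proves the claim. It also shows, for finite $v$, that $F$ maps the lifted disc into the formal group.

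Define $G_{P,v}=\log(\rho_v/|t|_v)$ on the lifted disc of radius $\rho_v$, and $G_{P,v}=0$ elsewhere. This is a non-negative Green function for $\widetilde P$, whose curvature is a probability measure on the boundary of the disc. For almost all $v$ the disc is the residue disc of $\widetilde P$ on a smooth model. So we get a semipositive adelic divisor $\overline P$. Evaluating its canonical section divided by $t$ at $\widetilde P$ gives
\[
h_{\overline P}(\widetilde P)=\sum_vn_v\log\rho_v\ge-B,\qquad\text{where }1\le B\ll\log(2M\#W).
\]

\smallskip
\emph{Intersection numbers.} On $Y_\xi$ put
\[
\overline W_\xi=\sum_{P\in W_\xi}\overline P,\qquad\overline H_\xi=F^*\overline O/\deg(F|Y_\xi).
\]
Then $\overline H_\xi$ has degree $1$, curvature $\nu_{\xi,v}$ and self-intersection $0$, and it gives height $0$ to each $\widetilde P$. Since all the $G_{P,v}$ and their curvatures are non-negative, \eqref{pairing} gives
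\[
\overline W_\xi^{\,2}\ge-B\,\#W_\xi .
\]
For $v$ finite, $G_{P,v}$ vanishes on the support of $\nu_{\xi,v}$. For $v$ archimedean, the density of $\nu_{\xi,v}$ on the lifted disc $|t|<r_v$ is the squared modulus of a holomorphic function. So the disc $|t|<r$ has mass at most $(r/r_v)^2$, and $\int G_{P,v}\,d\nu_{\xi,v}\le(\rho_v/r_v)^2\le1/\#W$. Therefore
\[
\overline W_\xi\cdot\overline H_\xi\le1 .
\]

For each place of $K$ above $w$, choose an element of $\Gal(K/k)$ carrying our fixed place to it, and use it to transport $\psi$. With the zero function at all other places, this defines adelic divisors $\overline\Psi_\xi$ whose underlying divisor is $0$. Let $J$ be the difference to be estimated. Transport preserves $J$ and $\En(\psi)$, because $Y^{(M)}$, $F$ and $W$ are defined over $k$. The functions $G_{P,v}$ vanish on the support of the curvature of $\overline\Psi_\xi$. So \eqref{pairing} gives
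\[
\sum_\xi(\overline W_\xi-\#W_\xi\overline H_\xi)\cdot\overline\Psi_\xi=n_wJ,\qquad\sum_\xi\overline\Psi_\xi^{\,2}=-n_w\En(\psi),
\]
where $n_w=[k_w:\Q_w]/[k:\Q]$.

Now apply Theorem \ref{hodge} to $\overline W_\xi-\#W_\xi\overline H_\xi+\alpha\overline\Psi_\xi$ and sum over $\xi$. For every real $\alpha$ we obtain
\[
2\alpha n_wJ\le\alpha^2n_w\En(\psi)+(B+2)\#W .
\]
Hence $n_wJ^2\le(B+2)\,\#W\,\En(\psi)$.
\end{proof}

\section{Main results and consequences}\label{main}

We say that $k$ is \emph{adapted} to a polar prime $p$ if the following hold.
\begin{itemize}
\item[(i)] $E$ is semistable over $k$, and some place $w\mid p$ is as in Section \ref{annuli}.
\item[(ii)] The image of $\Gal(\kbar/k)$ in $\mathrm{GL}_2(\widehat\Z)$ is the kernel of reduction modulo $m_0$, for some multiple $m_0$ of $p$.
\end{itemize}
Some finite extension of $k$ is adapted to all the polar primes. Indeed, first arrange (i), which persists under extension. Then use Theorem \ref{serre} and adjoin $E[m_0]$ for a sufficiently divisible $m_0$.

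\begin{thm}\label{key}
Let $k$ be adapted to $p$. There is a power $b_0$ of $p$ such that, for all $h_0,\kappa,\varepsilon>0$, there is $D_0$ with the following property.

Let $f\colon X\to E$ be an optimal $k$-morphism. Let $\tau$ be a torsion point of order $m$ such that $h\le h_0$ on $f^{-1}(\tau)$. Let $P\in f^{-1}(\tau)$ have degree $D\ge D_0$ over $k$, and suppose that $m^2\deg f\le D^\kappa$. Then $P\notin S$, and the number
\[
\theta=\frac{[k(P):k(\tau)]}{\#(f^{-1}(\tau)\setminus S)}
\]
satisfies $|\theta-i/b_0|<\varepsilon$ for some integer $i$ with $1\le i\le b_0$.
\end{thm}

The proof occupies Section \ref{proof}. We first draw the consequences. By the Hurwitz formula, every fibre of a non-constant $f\colon X\to E$ satisfies
\begin{equation}\label{hurwitz}
\#f^{-1}(\tau)\ge\deg f-(2g_X-2).
\end{equation}

\begin{propo}\label{relation}
For every $\kappa$ there is $c>0$ with the following property. If $P\in X(\kbar)$ has degree $D$, and $r$ is a primitive vector of the lattice $\Lambda_P$ with $Q(r)\le(2D)^\kappa$, then $D\ge c\,Q(r)$.
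\end{propo}

\begin{proof}
We may suppose that $D$ is large, and we may replace $k$ by a fixed finite extension. Write $r=ma$ with $m\ge1$ and $a$ primitive in $\Z^N$. Since $r$ is primitive in $\Lambda_P$, the point $f_a(P)$ has order exactly $m$.

By transversality, the image of $H_1(X,\Z)$ in $H_1(E^N,\Z)$ has finite index $I$. So $f_a=\phi\circ f$, where $f\colon X\to E'$ is optimal and $\phi\colon E'\to E$ is one of the finitely many isogenies of degree dividing $I$. Enlarge $k$ so that $E[I]$ is rational and $X$ has a rational point $P_0$ with image in $[I]E^N(k)$. Then $E'$ and $\phi$ are defined over $k$, and $f_a(P_0)\in\phi(E'(k))$. If we choose the lift $f$ with $f(P_0)$ rational, it is defined over $k$ by uniqueness.

The curve $E'$ has the same polar primes as $E$. Treating each $E'$ separately, we may suppose that $k$ is adapted to one of them for $E'$. The point $\tau=f(P)$ has order between $m$ and $Im$, and $h$ is bounded on $f^{-1}(\tau)$ by Theorem \ref{viada}. Theorem \ref{key} gives $\theta\ge1/(2b_0)$. The set $f^{-1}(\tau)\setminus S$ is non-empty, so by \eqref{hurwitz} it has $\gg\deg f\gg Q(a)$ elements. By Theorem \ref{serre},
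\[
D=[k(\tau):k]\,[k(P):k(\tau)]\gg m^2Q(a)=Q(r).\qedhere
\]
\end{proof}

The map $X\to\Ci$ is an isomorphism outside a finite set, and a point of rank $N-1$ determines $(a,\tau)$ up to sign. So we may work on $X$ in the proofs that follow.

\begin{proof}[Proof of Theorem \ref{degree}]
Let $P$ have rank $N-1$ and degree $D$. Its conjugates lie in $f_{ma}^{-1}(O)$, which gives the upper bound. Since $\Lambda_P=\Z ma$, Theorem \ref{masser} gives $Q(ma)\le(2D)^{\kappa_0}$. The lower bound now follows from Proposition \ref{relation}.

Let $P$ have rank at most $N-2$. Take two vectors $r_1,r_2$ from the basis in Theorem \ref{masser}, with $Q(r_1)\le Q(r_2)$. Then $r=r_1+Dr_2$ is primitive in $\Lambda_P$, and
\[
(D-1)^2\le Q(r)\le(2D)^{\kappa_0+2}.
\]
Proposition \ref{relation} shows that $D$ is bounded. By Theorem \ref{viada} and Northcott's theorem there are finitely many such $P$.

Finally, $[k(\tau):k]\le m^2$. So every orbit over $k(\tau)$ of points of rank $N-1$ contains at least $c\,Q(a)$ of the at most $Q(a)$ points of the fibre.
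\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
Enlarging $k$ strengthens the assertion. So let $k$ be adapted to two polar primes $p\ne p'$, and let $b_0,b_0'$ be the corresponding powers in Theorem \ref{key}. Take $\varepsilon=1/(4b_0b_0')$.

Let $P\in f_a^{-1}(\tau)$ have rank $N-1$ and degree $D$. Theorem \ref{masser} gives $m^2Q(a)\le(2D)^{\kappa_0}$. Hence, outside a finite set of pairs $(a,\tau)$, Theorem \ref{key} applies at both primes. So $\theta$ is within $\varepsilon$ of two fractions $i/b_0$ and $i'/b_0'$ in $(0,1]$. These must be equal, and since their denominators are coprime they equal $1$.

Thus the orbit of $P$ fills more than half of $f_a^{-1}(\tau)\setminus S$, and there is only one such orbit. The count follows from \eqref{hurwitz} and the finiteness in Theorem \ref{degree}. For a fixed $a$ the count is exactly $Q(a)$ for all but finitely many $\tau$. In particular the set is non-empty outside finitely many pairs.
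\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
By Theorem \ref{degree}, a point of rank $N-1$ and degree at most $d$ lies in $f_r^{-1}(O)$ for some $r\ne0$ with $Q(r)\le d/c$. There are $O(d^{N/2})$ such vectors, and each gives $O(d)$ points. Conversely, there are $\gg d^{N/2}$ primitive vectors $a$ with $d/2\le Q(a)\le d$. Each fibre $f_a^{-1}(O)$ contains $\gg d$ points of rank $N-1$, all of degree at most $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{height}]
By \cite[Proposition 5.1]{CVV}, we have $\deg H_{a,\tau}\le3\|a\|^2$ and $h_2(H_{a,\tau})\le12\|a\|^2c_1(E)$. The arithmetic B\'ezout theorem \cite[Theorem 2.1]{CVV} bounds the sum of the heights $h_2\ge0$ over $\Ci\cap H_{a,\tau}$ by
\[
3\|a\|^2\bigl(h_2(\Ci)+(6.019+4c_1(E))\deg\Ci\bigr).
\]
By the proof of Theorem \ref{irred}, the sum contains $(1-o(1))Q(a)$ conjugates of $P$ as $(a,\tau)$ leaves every finite set. Divide by their number, and use $Q(a)\ge q_0\|a\|^2$ and $\hat h\le h_2+2c_2(E)$.
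\end{proof}

\section{The proof of Theorem \ref{key}}\label{proof}

In this section implied constants may depend on $X,E,k,w,h_0,\kappa$, but not on $f,\tau,P$. The symbol $o(\cdot)$ refers to $D\to\infty$, with the same uniformity. For large $D$ we have $P\notin S$. Put
\[
\lambda=mf,\qquad L=\log D .
\]
Let $\Tt$ and $Z_1$ be the Galois orbits over $k$ of $\tau$ and $P$, and let $Z=f^{-1}(\Tt)\setminus S$. Then $Z_1\subseteq Z\subseteq\lambda^{-1}(O)$ and $\#Z_1=D$. By Galois symmetry, $Z_1$ contains the proportion $\theta$ of the points of $Z$ above each point of $\Tt$.

\subsection{Cells and sheets}\label{cells}
By \eqref{mass}, one of the finitely many annuli $\An=\{0<s<l\}$ has $e^2\asymp\deg\lambda$. Fix it, and orient it so that $e>0$. Lift $f$ on $\An$ to a unit $u_f$ of degree $e_f$, and take
\[
u=u_f^m=c\,z^e\eta,\qquad e=me_f,
\]
as the lift of $\lambda$. The measure $\nu=\lambda^*\omega_w/\deg\lambda$ has constant density $\asymp1$ on the skeleton $(0,l)$. Also $\log e\ll L$ and $\log\#Z\ll L$. Put
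\[
\chi(s)=\min(s,l-s),\qquad\beta=\int_{\An}\chi\,d\nu\gg1 .
\]
For a point $R$ of $\An$ we abbreviate $\chi(s(R))$ to $\chi(R)$.

Let $g$ be a divisor of $e$ prime to $p$. The binomial series gives a root $\eta^{1/g}$ defined over $k_w$. So $u$ has a $g$-th root $u_g=c^{1/g}z^{e/g}\eta^{1/g}$ on $\An$. Put $\Gamma_g=\{\gamma\in\C_w^*:\gamma^g\in q^\Z\}$. A \emph{$g$-cell} is a non-empty set of the form
\[
B=\{R\in\An:u_g(R)=\gamma\},\qquad\gamma\in\Gamma_g .
\]
The $g$-cells partition $\lambda^{-1}(O)\cap\An$. Each has $e/g$ points counted with multiplicity, and $s$ is constant on it. We write $\chi(B)$ for the value of $\chi$ on $B$, and put
\[
\Delta(B)=\#(B\cap Z_1)-\theta\,\#(B\cap Z).
\]

We need two facts about the covers of Section \ref{basic}.

\smallskip
\emph{Components.} Let $M'=\gcd(m,M)$. Then $Y^{(M)}$ is the disjoint union of the curves
\[
Y_\xi=\{(R,R'):(m/M')f(R)-(M/M')R'=\xi\},\qquad\xi\in E[M'] .
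\]
Each has degree $(M/M')^2$ over $X$. Each is connected, because $f$ is optimal and $m/M'$ is prime to $M/M'$. The lift $\widetilde R$ lies on the component $\xi=(m/M')f(R)$, which depends only on $f(R)$. Consequently
\begin{equation}\label{sameprop}
\#(Z_1)_\xi=\theta\,\#Z_\xi\qquad\text{for all }M\text{ and }\xi .
\end{equation}

\smallskip
\emph{Sheets.} On the part of $Y^{(gM)}$ above $\An$, the map
\[
(R,[U])\longmapsto u_g(R)/U^M\in\Gamma_g/q^{M\Z}
\]
is well defined and locally constant. We call its fibres \emph{sheets}; they need not be connected. Each sheet has degree $M$ over $\An$, and $\widetilde R$ lies on the sheet labelled by $u_g(R)$.

For each label $\sigma$, choose a piecewise linear function $\psi_\sigma(s)$ with rational break points and compact support in $(0,l)$. Extended by zero, these define a test function $\psi$ on $Y^{(gM)}$. Energy is multiplied by the degree under pull-back, so
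\begin{equation}\label{sheetenergy}
\En(\psi)\ll M\sum_\sigma\int_0^l|\psi_\sigma'(s)|^2\,ds .
\end{equation}
By approximation, Proposition \ref{energy} with this bound for the energy holds for all complex Lipschitz functions $\psi_\sigma$ vanishing at $0$ and $l$.

\subsection{Irregularities in arithmetic progressions}

\begin{lem}\label{roth}
For every divisor $g$ of $e$ prime to $p$,
\[
\sum_{g\text{-cells }B}\chi(B)^2\Delta(B)^2\ll DL^2\sqrt{e/g}.
\]
\end{lem}

\begin{proof}
Put $n=e/g$, $T=\lceil\sqrt n\,\rceil$ and $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $\gamma$ run over representatives of $\Gamma_g/q^\Z$. For $i\in\Z$ let $B_{\gamma,i}=\{u_g=\gamma q^i\}$. On this set $s$ takes the value $s_{\gamma,i}=s_{\gamma,0}+i\val(q)/n$. Empty sets contribute zero to the sums below. Define
\[
A_\gamma(x)=\sum_i\chi(B_{\gamma,i})\Delta(B_{\gamma,i})\,\mathbf e(ix).
\]

Let $M\le T$. The sheets of $Y^{(gM)}$ are labelled by the pairs $(\gamma,i\bmod M)$. Apply Proposition \ref{energy} to $Z_1$ and to $Z$, and subtract $\theta$ times the second estimate from the first. The main terms cancel by \eqref{sameprop}, and $\theta^2\#Z\le D$. With \eqref{sheetenergy} we get
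\begin{equation}\label{dual}
\Bigl|\sum_{\gamma}\sum_{i\in\Z}\Delta(B_{\gamma,i})\,\psi_{\gamma,i\bmod M}(s_{\gamma,i})\Bigr|^2\ll DL\,M\sum_\gamma\sum_{i\bmod M}\int_0^l|\psi_{\gamma,i}'|^2\,ds .
\end{equation}

Fix a real $y$ with $|y|\le1/(MT)$, and put $\Xi=\sum_\gamma\sum_{r\bmod M}|A_\gamma(r/M+y)|^2$. Choose
\[
\psi_{\gamma,i}(s)=C_{\gamma,i}\,\chi(s)\,\mathbf e\Bigl(\frac{yn(s-s_{\gamma,0})}{\val(q)}\Bigr),\qquad
C_{\gamma,i}=\sum_{r\bmod M}\overline{A_\gamma(r/M+y)}\;\mathbf e(ri/M).
\]
The left side of \eqref{dual} is then $\Xi^2$. By orthogonality $\sum_\gamma\sum_{i\bmod M}|C_{\gamma,i}|^2=M\Xi$, so the right side is $\ll DLM^2(1+n|y|)^2\,\Xi$. Since $M(1+n|y|)\le2T$, we obtain
\[
\Xi\ll DLT^2 .
\]

By Dirichlet's theorem, the intervals $|x-r/M|\le1/(MT)$ with $M\le T$ cover $\mathbb R/\Z$. Parseval's identity now gives
\[
\sum_B\chi(B)^2\Delta(B)^2=\sum_\gamma\int_0^1|A_\gamma(x)|^2\,dx\ll\sum_{M\le T}\frac{DLT^2}{MT}\ll DL^2T.\qedhere
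\]
\end{proof}

\subsection{The action of inertia}
Let $R\in Z_1\cap\An$. Then $u(R)=q^{j(R)}$ for an integer $j(R)$, and
\[
s(R)=\frac{j(R)\val(q)-\val(c)}{e}.
\]
Let $d(R)$ be the denominator of $s(R)$. Write
\[
e=d(R)\,g(R)\,b(R),
\]
where $g(R)$ is prime to $p$ and $b(R)$ is a power of $p$. Thus
\begin{equation}\label{divides}
g(R)\,b(R)\ \text{ divides }\ j(R)\val(q)-\val(c).
\end{equation}
Let $B(R)$ be the $g(R)$-cell containing $R$.

\begin{lem}\label{inertia}
Suppose that $d=d(R)>\#S+2g_X$, and write $g,b,B$ for $g(R),b(R),B(R)$. Then there are integers $i,b'$ with $1\le i\le b'$ and $b'\mid b$ such that
\[
\#B=db,\qquad\#(B\cap Z)=db',\qquad\#(B\cap Z_1)=di .
\]
\end{lem}

\begin{proof}
The cell $B$ is a fibre of $z^{e/g}\eta^{1/g}$ over a $g$-th root of $q^{j(R)}/c$. By \eqref{divides} this root is unramified over $k_w$. So $B$ is stable under the inertia group at $w$. At every point of $B$ the valuation of $z$ has denominator $d$. Hence every inertia orbit in $B$ has size divisible by $d$, and $d$ divides $\#(B\cap Z)$ and $\#(B\cap Z_1)$.

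In particular every point of $B$ has degree at least $d$ over $k$. So it lies neither in $S$ nor among the at most $2g_X-2$ ramification points of $\lambda$. It follows that $\#B=e/g=db$ and $B\cap Z=B\cap f^{-1}(\Tt)$. It remains to show that $\#B/\#(B\cap Z)$ is a power of $p$.

Put $g_1=\gcd(g,m)$, $g=g_1g_2$ and $m=g_1m'$. Then $g_2$ is prime to $m'$ and divides $e_f$. So $u_f$ has a $g_2$-th root $y$ on $\An$, and $y^{m'}$ is a $g$-th root of $u$. Thus $B$ is the disjoint union of the sets $\{y=\zeta y(R)\}$ for $\zeta\in\mu_{m'}$. These all have $e_f/g_2$ points, and $f$ takes on them the value $f(R)+[\zeta^{g_2}]$. Therefore
\begin{equation}\label{proportion}
\frac{\#(B\cap Z)}{\#B}=\frac{\#\bigl(\Tt\cap(f(R)+\mu_{m'})\bigr)}{m'} .
\end{equation}
By condition (ii), $\Tt$ is the product of its $\ell$-primary projections $\Tt_\ell$. So the right side is a product of one factor for each prime $\ell$.

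Let $\ell\ne p$. The number $\val(u_f(R))$ is congruent to $e_fs(R)$ modulo $\Z$. So the exponent of $\ell$ in its denominator is
\[
\max(0,\ord_\ell d-\ord_\ell e_f)=\max(0,\ord_\ell m-\ord_\ell g)=\ord_\ell m' .
\]
Since $u_f(R)^m\in k_w$, inertia multiplies $u_f(R)$ by roots of unity. By tame Kummer theory their $\ell$-primary parts run through all of $\mu_{m'}[\ell^\infty]$. Hence $\Tt_\ell$ contains the $\ell$-primary projection of $f(R)+\mu_{m'}$, and the factor at $\ell$ is $1$.

Finally, $p\mid m_0$, so by (ii) the set $\Tt_p$ is a coset of the subgroup $m_0E[p^{\ord_pm}]$. It therefore meets the $p$-primary projection of $f(R)+\mu_{m'}$ in a coset of a subgroup. So \eqref{proportion} is the inverse of a power of $p$.
\end{proof}

\subsection{Points with large ramification}
Let $M_0$ be the least power of $p$ with $M_0\ge2m_0$, and define
\[
b_0=M_0\,p^{\ord_p\val(q)} .
\]
Call $R\in Z_1\cap\An$ \emph{good} if $d(R)>D^{1/6}$ and $b(R)\le b_0$.

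\begin{lem}\label{good}
We have $\sum_{R\text{ good}}\chi(R)\ge(\beta/2-o(1))D$.
\end{lem}

\begin{proof}
We apply Proposition \ref{energy} to $Z_1$ three times. First, with $M=1$ and $\psi=\chi$,
\begin{equation}\label{total}
\sum_{R\in Z_1\cap\An}\chi(R)=\beta D+O(\sqrt{DL}).
\end{equation}

Next, there are $O(D^{1/3})$ rational numbers in $(0,l)$ with denominator at most $D^{1/6}$. Take $M=1$, and let $\psi$ be the maximum of the tent functions of height $1$ and half-width $D^{-1/2}$ centred at these numbers. Its integral is $O(D^{-1/6})$ and its energy is $O(D^{5/6})$. So the number of $R$ with $d(R)\le D^{1/6}$ is $O(D^{11/12}L^{1/2})=o(D)$.

Finally consider the points with $b(R)>b_0$. For them $b_0$ divides $j(R)\val(q)-\val(c)$, by \eqref{divides}. So their integers $j(R)$ lie in one class $j_0$ modulo $M_0$. Their lifts to $Y^{(M_0)}$ therefore lie on the single sheet $U^{M_0}=u/q^{j_0}$; here $g=1$. Let $\psi$ be $\chi$ on this sheet and zero elsewhere.

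Put $M'=\gcd(m,M_0)$. On the sheet, the label of the component is $\xi=[u_f^{m/M'}U^{-M_0/M'}]$, the class of an $M'$-th root of $q^{j_0}$. So the sheet meets only the $Y_\xi$ with $\xi$ in one coset of $\mu_{M'}$, and each intersection has degree $M_0/M'$ over $\An$. As $Y_\xi$ has degree $(M_0/M')^2$ over $X$, for these $\xi$ we have
\[
\int\psi\,d\nu_{\xi,w}=\beta M'/M_0 .
\]

As $R$ runs over $Z_1$, the label $(m/M')f(R)$ is uniformly distributed on the Galois orbit of a point of order $M'$. Since $M'$ is a power of $p$, condition (ii) shows that this orbit is a coset of $E[M'']$, where $M''=M'/\gcd(M',m_0)$. A coset of $\mu_{M'}$ contains at most the proportion $1/M''\le m_0/M'$ of it. Hence
\[
\sum_{b(R)>b_0}\chi(R)\le D\cdot\frac{m_0}{M'}\cdot\frac{\beta M'}{M_0}+O(\sqrt{DL})\le\frac{\beta D}2+o(D).
\]
Subtracting the two contributions from \eqref{total} proves the lemma.
\end{proof}

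\subsection{Conclusion of the proof}
Let $D$ be large. Then Lemma \ref{inertia} applies to every good point $R$, and $\#B(R)=e/g(R)>D^{1/6}$. A $g$-cell contains at most $e/g$ points. Grouping the good points according to $g(R)$ and using Lemma \ref{roth}, we get
\[
\sum_{R\text{ good}}\chi(R)^2\Bigl(\frac{\Delta(B(R))}{\#B(R)}\Bigr)^2
\le\sum_{\substack{g\mid e,\ p\nmid g\\ e/g>D^{1/6}}}\frac ge\sum_{g\text{-cells }B}\chi(B)^2\Delta(B)^2
\ll\sum_{g\mid e}D^{11/12}L^2 .
\]
This is $o(D)$, because $e\ll D^{\kappa}$ has $D^{o(1)}$ divisors. On the other hand, Lemma \ref{good} and the Cauchy--Schwarz inequality give $\sum_{R\text{ good}}\chi(R)^2\gg D$. So there is a good point $R$ whose cell $B=B(R)$ has $\Delta(B)/\#B=o(1)$. In the notation of Lemma \ref{inertia},
\[
\Bigl|\frac i{b'}-\theta\Bigr|=\frac{|\Delta(B)|}{db'}\le b_0\frac{|\Delta(B)|}{\#B}=o(1).
\]
Since $1\le i\le b'$ and $b'\mid b_0$, Theorem \ref{key} follows.\qed

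\section{The family $\Ci_n$}\label{family}

Let $\Ci_n\subseteq E^2$ be the closure of the curve $x_1^n=y_2$. By \cite[Theorem 6.2]{CVV} and its proof, it is transverse, with $\deg f_1=3$ and $\deg f_2=2n$. It is stable under $(P_1,P_2)\mapsto(-P_1,P_2)$. Hence $Q$ has no mixed term, and $Q(a)=3a_1^2+2na_2^2$.

\begin{lem}\label{onto}
For $\Ci_n$, the map $H_1(X,\Z)\to H_1(E^2,\Z)$ is surjective.
\end{lem}

\begin{proof}
Put $H=H_1(E,\Z)$, and let $\Gamma\subseteq H\oplus H$ be the image. The map $f_1$ is optimal, because its degree is prime and $g_X\ge2$. Using the involution, we deduce that $\Gamma$ contains $2H\oplus0$. The three points of $E$ with a given $y$-coordinate sum to $O$, so $f_{2*}f_1^*=0$. The image of the transfer $f_1^*H$ is therefore $3H\oplus0$. Thus $H\oplus0\subseteq\Gamma$, and it remains to prove that $f_2$ is optimal.

Suppose that $f_2=\phi\circ f$ for an isogeny $\phi$ of degree $\delta$. In every fibre of $f_2$, some of the ramification indices then add up to $\deg f=2n/\delta$. Above $O$, comparing poles in $x_1^n=y_2$ shows that every index is a multiple of $2n/\gcd(n,3)$. So $\delta\mid3$. Above a point of order two, $y_2$ is a local parameter on $E$, so every index is a multiple of $n$. So $\delta\mid2$, and hence $\delta=1$.
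\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The map $R\mapsto([r]R,[s]R)$ is a $k$-isomorphism from $E$ onto $H_{a,O}$, where $a=(s,-r)$. It identifies the non-torsion solutions with the points of rank one of $\Ci_n\cap H_{a,O}$. By Lemma \ref{onto} the map $f_a$ is optimal, so Theorem \ref{irred} applies.
\end{proof}

For instance, $2$ and $3$ are polar primes of the curves $E_3$ and $E_5$ of \cite{CVV}, as one sees from the $j$-invariants listed there. For these curves Theorem \ref{example} and Corollary \ref{height} hold over $\Q$ for every $\Ci_n$.

\end{document}
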